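\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\ol}{\overline}
\newcommand{\cR}{\check{R}}
\newcommand{\bR}{\bar{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\opp}{\mathrm{op}}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Fused orthosymplectic $R$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
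We give a closed formula for the trigonometric orthosymplectic $R$-matrix on the tensor product of two
$q$-symmetric traceless powers of the vector representation. It holds in all degrees, for every $\fosp(m|n)$
and every parity sequence, and in degrees $(1,1)$ it is the formula of Hong and Tsymbaliuk. For $m\geq 3$, apart
from $\mathfrak{so}_4$, we determine the exact denominators of these $R$-matrices and decide which tensor products of
these modules, with any number of factors, are irreducible. No condition is imposed on the superdimension $m-n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}\

Intertwiners between tensor products of finite-dimensional modules over a quantum affine algebra solve the
Yang--Baxter equation with a spectral parameter, and their poles control the reducibility of those tensor products.
For the vector representations of classical types they were computed by Jimbo~\cite{jim}. The orthosymplectic
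version was found in~\cite{mdgl} for the standard parity sequence, and by Hong and Tsymbaliuk
\cite[Theorem~6.3]{ht} for an arbitrary one. That theorem has since been refined in~\cite{ht2}, where the scalar
relating it to the universal $R$-matrix is computed. The smallest modules over all basic affine superalgebras
are treated in~\cite{dm}.

For larger modules, the fusion procedure of~\cite{krs} expresses the $R$-matrix as a product of many
vector $R$-matrices, in which most of the poles cancel. Closed formulas are known for the $q$-symmetric
powers in type $A$, see~\cite{bm,cp}. For traceless symmetric tensors of $O(d)$, the rational $R$-matrix was
diagonalized by MacKay~\cite{mac} and written as a double sum by Derkachov, Ferrando and
Olivucci~\cite[\S2.1]{dfo}. Spectral decompositions for oscillator modules of orthosymplectic type, and for
fundamental modules of type $C$, were obtained in~\cite{klo}. A spectral decomposition requires semisimplicity.
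For finite-dimensional orthosymplectic modules this often fails when $m-n$ is even, and even the space of
traceless symmetric tensors can be reducible, see~\cite{cou}.

In this paper, we extend \cite[Theorem~6.3]{ht} from the pair of vector representations to all pairs
$W_k(u)$, $W_l(w)$ of $q$-symmetric traceless powers. We show that the intertwiner is
\begin{equation*}
  R_{k,l}(z)=\sum_{a+b\leq \min(k,l)} c_{a,b}(z)\,D_{a,b}\,,\qquad z=u/w\,,
\end{equation*}
where $D_{a,b}$ is a single tangle and $c_{a,b}(z)$ is an explicit product, see Theorem~\ref{thm:main}.
This is a trigonometric and super version of the double sum of~\cite{dfo}, which suggested its shape. We have not
found it in the literature even for $n=0$. The proof differs from that of~\cite{dfo}. It is a residue recursion
of the kind used by Korepin~\cite{kor} and Izergin~\cite{ize} for the six-vertex model, and it needs neither
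projectors nor semisimplicity.

For $m\geq 3$ and $(m,n)\neq(4,0)$, we then find the exact denominators (Theorem~\ref{thm:den}) and a necessary and sufficient
condition for $W_{k_1}(u_1)\otimes\dots\otimes W_{k_r}(u_r)$ to be irreducible (Theorem~\ref{thm:irr}).
Results of this kind are known for Lie algebras, see~\cite{ak,her,os}, and in super type $A$, see~\cite{zh}.
Two new features appear when $m-n\in\{2,0,-2,\dots\}$. Some of the expected poles are absent, and
$W_k(u)^{\otimes 2}$ is reducible for large $k$ although its $R$-matrix is invertible. Our irreducibility proof adapts an
argument of Kang, Kashiwara, Kim and Oh~\cite{kkko}, which needs a factor with irreducible square. When there is no such
factor, we use a longer auxiliary module in its place.

We do not determine the denominators or the reducibility points for $m\leq 2$, and we do not treat other
Kirillov--Reshetikhin modules.

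\subsection{Outline}\

The paper is organized as follows.

\smallskip\noindent
$\bullet$ In Section~\ref{sec:vector}, we fix notation and collect the properties of the vector $R$-matrix.

\smallskip\noindent
$\bullet$ In Section~\ref{sec:fusion}, we construct the modules $W_k(u)$ and their intertwiners, see
Proposition~\ref{prop:fusion}.

\smallskip\noindent
$\bullet$ In Section~\ref{sec:formula}, we state the closed formula, Theorem~\ref{thm:main}, and derive it from the
recursion of Proposition~\ref{prop:rec}.

\smallskip\noindent
$\bullet$ In Section~\ref{sec:irr}, we prove Theorems~\ref{thm:den} and~\ref{thm:irr} on denominators and irreducibility.

\section{The vector $R$-matrix}\label{sec:vector}

\subsection{Setup and notations}\

We use the conventions of~\cite{ht}. Thus $V$ is a superspace of dimension $m|n$, with $n$ even and $N=m+n>2$.
It has a basis $v_1,\dots,v_N$ whose parities satisfy $\ol{i}=\ol{i'}$, where $i'=N+1-i$, and are otherwise arbitrary.
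The signs $\vartheta_i$ equal $1$ for even $v_i$ and satisfy $\vartheta_i\vartheta_{i'}=(-1)^{\ol i}$. The vector
$v_i$ has weight $\varepsilon_i=-\varepsilon_{i'}$, the form on weights is
$(\varepsilon_i,\varepsilon_j)=(-1)^{\ol i}(\delta_{ij}-\delta_{ij'})$, and $\rho$ is the Weyl vector. We write $\tau$ for
the graded permutation.

Scalars are extended to an algebraic closure $\BK$ of $\BC(q)$. Let $U=U'_q(\widehat{\fosp}(V))$, and for $u\in\BK^\times$
let $V(u)$ be the evaluation $U$-module of~\cite[Proposition~6.1]{ht}, with the constants there fixed once and for all. For
$\bu=(u_1,\dots,u_k)$, put $V(\bu)=V(u_1)\otimes\dots\otimes V(u_k)$. We also set
\begin{equation*}
  \lambda=q-q^{-1},\qquad [k]=\frac{q^k-q^{-k}}{\lambda},\qquad h=\frac{n-m+2}{2},\qquad \xi=q^{2h},\qquad
  \phi(z)=\frac{qz-q^{-1}}{z-1}\,,
\end{equation*}
and $[k]!=[1]\cdots[k]$. Note that
\begin{equation}\label{eq:tele}
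  \prod_{i=0}^{p-1}\phi(q^{2i}z)=q^{-p}\,\frac{q^{2p}z-1}{z-1}\,.
\end{equation}

\subsection{The formula of Hong and Tsymbaliuk}\

Define $g=\tau\circ R_\infty$, where
\begin{equation*}
  R_\infty=\sum_{i,j}q^{(\varepsilon_i,\varepsilon_j)}E_{ii}\otimes E_{jj}
  +\lambda\sum_{i>j}(-1)^{\ol j}E_{ij}\otimes
  \Big(E_{ji}-(-1)^{\ol j(\ol i+\ol j)}\vartheta_i\vartheta_j\,q^{(\rho,\varepsilon_i-\varepsilon_j)}E_{i'j'}\Big).
\end{equation*}
Define the cup $\eta\colon\BK\to V\otimes V$, the cap $\beta\colon V\otimes V\to\BK$, and their composition by
\begin{equation*}
  \eta(1)=\sum_i\vartheta_i\,q^{-(\rho,\varepsilon_i)}v_i\otimes v_{i'}\,,\qquad
  \beta(v_i\otimes v_j)=\delta_{ji'}\,\vartheta_{i'}\,q^{-(\rho,\varepsilon_i)}\,,\qquad \kappa=\eta\beta\,.
\end{equation*}
All these maps are even. A subscript $i$ means that a map acts on the tensor factors $i,i+1$. In particular,
$\beta_i$ removes these two factors and $\eta_i$ creates them. Dividing the operator $\hat R(z)$ of
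\cite[Theorem~6.3]{ht} by $z-\xi$, we obtain
\begin{equation}\label{eq:R}
  \cR(z)=g+\frac{\lambda}{z-1}+\frac{\lambda}{1-z/\xi}\,\kappa\,.
\end{equation}

\begin{Thm}[{\cite[\S6.2]{ht}}]\label{thm:ht}
The map $\cR(u/w)\colon V(u)\otimes V(w)\to V(w)\otimes V(u)$ is $U$-linear, and
\begin{equation}\label{eq:ybe}
  \cR_1(y)\cR_2(xy)\cR_1(x)=\cR_2(x)\cR_1(xy)\cR_2(y)\,.
\end{equation}
If $(m,n)\neq(4,0)$, then the universal $R$-matrix acts on $V(u)\otimes V(w)$ as $\tau\cR(u/w)$ times an invertible scalar series.
\end{Thm}

The scalar series is computed in~\cite[Appendix~A]{ht2}. The last assertion is used only in
Subsection~\ref{ssec:irr-proof}. We exclude $\mathfrak{so}_4$ from it because this Lie algebra is not simple.

\subsection{Skein and crossing relations}\

By \cite[Theorem~4.6, Remark~6.4]{ht}, the operator $g^{-1}$ is the braiding of $U_q(\fosp(V))$ on $V\otimes V$, and
it equals $\cR(0)=g-\lambda+\lambda\kappa$. The vector $\eta(1)$ is a multiple of the vector $w_3$ of~\cite[Proposition~3.2]{ht}.
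It spans a trivial submodule, and $g\eta=q^{-1}\xi\,\eta$ by \cite[Proposition~4.10]{ht}. Hence
\begin{equation}\label{eq:skein}
  (g-q)(g+q^{-1})=-\lambda q^{-1}\xi\,\kappa\,,\qquad g\kappa=q^{-1}\xi\,\kappa\,.
\end{equation}
Multiplying out with these relations gives
\begin{equation}\label{eq:unit}
  \cR(z)\cR(z^{-1})=\phi(z)\phi(z^{-1})\,.
\end{equation}

The residue of $\cR(z)$ at $z=\xi$ is a nonzero multiple of $\kappa$, or of $1-\kappa$ if $\xi=1$. In both cases
$\kappa\colon V(\xi u)\otimes V(u)\to V(u)\otimes V(\xi u)$ is $U$-linear. Its image is a line of weight zero, so
\begin{equation}\label{eq:cap}
  \beta\colon V(\xi u)\otimes V(u)\longrightarrow\BK\quad\text{is $U$-linear.}
\end{equation}
The definitions give $\beta_1\eta_2=\beta_2\eta_1=1$ on $V$. Naturality of the braiding with respect to $\eta$ and $\beta$ gives
\begin{equation}\label{eq:slide}
  g_2^{\pm1}\eta_1=g_1^{\mp1}\eta_2\,,\qquad \beta_1g_2^{\pm1}=\beta_2g_1^{\mp1}\,.
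\end{equation}
Since $\cR(\xi/z)=g^{-1}+\frac{\lambda}{1-z/\xi}+\frac{\lambda}{z-1}\kappa$, we obtain the crossing relations
\begin{equation}\label{eq:cross}
  \cR_2(z)\,\eta_1=\cR_1(\xi/z)\,\eta_2\,,\qquad \beta_1\,\cR_2(z)=\beta_2\,\cR_1(\xi/z)\,.
\end{equation}

\section{Fused representations}\label{sec:fusion}

\subsection{Symmetric traceless powers}\

For $k\geq0$, consider the following subspaces and quotient of $V^{\otimes k}$:
\begin{equation*}
  H_k=\bigcap_{i=1}^{k-1}\ker(g_i-q)\,,\qquad J_k=\sum_{i=1}^{k-1}\im(g_i-q)\,,\qquad
  \pi_k\colon V^{\otimes k}\twoheadrightarrow A_k=V^{\otimes k}/J_k\,.
\end{equation*}
We define
\begin{equation*}
  W_k=\pi_k(H_k)\simeq H_k/(H_k\cap J_k)\,.
\end{equation*}
In particular, $W_1=V$. The intersection $H_k\cap J_k$ may be nonzero: for $m=n$ and $k=2$ it contains $\eta(1)$.
By~\eqref{eq:skein}, $\kappa$ is a multiple of $g-q$ in $\BK[g]$. Therefore $\beta_i$ vanishes on $H_k$, and
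\begin{equation}\label{eq:absorb}
  \cR_i(z)|_{H_k}=\phi(z)\,,\qquad \pi_k\,\cR_i(z)=\phi(z)\,\pi_k\qquad(1\leq i<k)\,.
\end{equation}

\begin{Lem}\label{lem:H2}
If $m-n\neq4$, then $H_2=\ker\cR(q^{-2})$ and $J_2=\im\cR(q^{-2})$. If $m-n=4$, then $H_2=\im\cR(q^2)$ and $J_2=\ker\cR(q^2)$.
\end{Lem}

\begin{proof}
By~\eqref{eq:skein}, $(g-q)(g+q^{-1})(g-q^{-1}\xi)=0$. If $m-n\neq4$, that is $\xi\neq q^{-2}$, then
\begin{equation*}
  \cR(q^{-2})=(g-q)\Big(1-\frac{qg+1}{\xi-q^{-2}}\Big).
\end{equation*}
The second factor is invertible, since none of $q^2+1$, $0$, $\xi+1$ equals $\xi-q^{-2}$. If $\xi=q^{-2}$, then $g$ is
diagonalizable with eigenvalues among $q,-q^{-1},q^{-3}$. In this case $\cR(q^2)=(g+q^{-1})(1-q^3g)/(1-q^4)$ is $[2]$ times the
spectral projector onto $H_2$.
\end{proof}

\subsection{Fused intertwiners}\

For $\bu=(u_1,\dots,u_k)$ and $\bw=(w_1,\dots,w_l)$, define the $U$-linear map
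$G(\bu;\bw)\colon V(\bu)\otimes V(\bw)\to V(\bw)\otimes V(\bu)$ by $G(\emptyset;\bw)=1$ and
\begin{equation}\label{eq:grid}
  G(\bu;\bw)=\cR_l(u_1/w_l)\cdots\cR_1(u_1/w_1)\,\big(1\otimes G(\bu';\bw)\big)\,,\qquad \bu'=(u_2,\dots,u_k)\,.
\end{equation}
It is the $k\times l$ grid in which each line $u_i$ crosses each line $w_j$ once. If $\sigma_i$ exchanges the entries
$i,i+1$ of a tuple, then~\eqref{eq:ybe} implies
\begin{equation}\label{eq:exch}
\begin{split}
  G(\sigma_i\bu;\bw)\,\cR_i(u_i/u_{i+1})&=\cR_{l+i}(u_i/u_{i+1})\,G(\bu;\bw)\,,\\
  G(\bu;\sigma_j\bw)\,\cR_{k+j}(w_j/w_{j+1})&=\cR_j(w_j/w_{j+1})\,G(\bu;\bw)\,.
\end{split}
\end{equation}
For $F\in\operatorname{End}(V^{\otimes(k+l)})$, we call
\begin{equation*}
  \langle F\rangle=(\pi_l\otimes\pi_k)\,F|_{H_k\otimes H_l}\colon H_k\otimes H_l\longrightarrow A_l\otimes A_k
\end{equation*}
its \emph{class of type $(k,l)$}. Taking classes in~\eqref{eq:exch} and using~\eqref{eq:absorb}, we see that
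\begin{equation}\label{eq:sym}
  \langle G(\bu;\bw)\rangle\ \text{ is symmetric in $\bu$ and symmetric in $\bw$.}
\end{equation}

Let $\bs_k(u)=(uq^{1-k},uq^{3-k},\dots,uq^{k-1})$, and let $\bs_k(u)^{\opp}$ be the reversed tuple. Put $\mu=\min(k,l)$.
For $\bu=\bs_k(u)$, $\bw=\bs_l(w)$ and $z=u/w$, formula~\eqref{eq:tele} gives
\begin{equation}\label{eq:phikl}
  \phi_{k,l}(z):=\prod_{i,j}\phi(u_i/w_j)=q^{-kl}\prod_{t=1}^{\mu}\frac{zq^{k+l+2-2t}-1}{zq^{2t-k-l}-1}\,.
\end{equation}

\begin{Prop}\label{prop:fusion}
(a) The subspaces $H_k\subset V(\bs_k(u))$ and $J_k\subset V(\bs_k(u)^{\opp})$ are $U$-submodules, and the map
$\pi_k\colon H_k\to A_k$ is $U$-linear. Thus $W_k$ is a $U$-module, denoted by $W_k(u)$.

\smallskip\noindent
(b) The map $G(\bs_k(u);\bs_l(w))$ induces a $U$-linear map, rational in $u/w$,
\begin{equation*}
  R_{k,l}(u/w)\colon W_k(u)\otimes W_l(w)\longrightarrow W_l(w)\otimes W_k(u)\,.
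\end{equation*}
These maps satisfy the Yang--Baxter equation on $W_k\otimes W_l\otimes W_p$, and the normalized maps
$\bR_{k,l}(z)=R_{k,l}(z)/\phi_{k,l}(z)$ satisfy $\bR_{l,k}(z^{-1})\bR_{k,l}(z)=1$.

\smallskip\noindent
(c) The form $\beta^{(k)}=\beta_1\beta_2\cdots\beta_k$ on $V^{\otimes k}\otimes V^{\otimes k}$ identifies $A_k$ with $H_k^*$.
It induces a nondegenerate $U$-linear pairing $W_k(\xi u)\otimes W_k(u)\to\BK$.
\end{Prop}

\begin{proof}
(a) The first two assertions follow from Lemma~\ref{lem:H2}. Let $x\in U$ act on $V(\bu)$. Restrict the intertwining relation
for $\cR_i(u_i/u_{i+1})$ to $H_k$ and compose it with $\pi_k$. By~\eqref{eq:absorb}, the map $\pi_k\,x|_{H_k}$ is symmetric in $\bu$.
So it takes the same value at $\bs_k(u)$ and at $\bs_k(u)^{\opp}$, which is the linearity of $\pi_k$.

(b) By Lemma~\ref{lem:H2} and~\eqref{eq:exch}, the map $G(\bs_k(u);\bs_l(w))$ sends $H_k\otimes H_l$ into $H_l\otimes H_k$.
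For the same reason, $G(\bs_k(u)^{\opp};\bs_l(w)^{\opp})$ sends $\ker(\pi_k\otimes\pi_l)$ into $\ker(\pi_l\otimes\pi_k)$.
The two maps have the same class by~\eqref{eq:sym}. This class therefore takes values in $W_l\otimes W_k$ and factors through
$W_k\otimes W_l$. The remaining assertions follow from~\eqref{eq:ybe} and~\eqref{eq:unit}.

(c) Two applications of~\eqref{eq:slide} give $\beta^{(k)}g_i=\beta^{(k)}g_{2k-i}$. Hence $J_k$ is the annihilator of $H_k$ on
either side, and the radical of $\beta^{(k)}$ on $H_k$ is $H_k\cap J_k$. By~\eqref{eq:cap}, $\beta^{(k)}$ is $U$-linear on
$V(\bs_k(\xi u))\otimes V(\bs_k(u)^{\opp})$. The claim now follows from (a).
\end{proof}

For $n=0$ and $m\geq5$, the modules $W_k(u)$ are the Kirillov--Reshetikhin modules of highest weight $k\varepsilon_1$.
For $m=0$ and $k\leq n/2$, they are the fundamental modules of type $C$. We shall not use these identifications.

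\section{Explicit $R$-matrices}\label{sec:formula}

\subsection{The closed formula}\

Let $g_{c,d}\in\operatorname{End}(V^{\otimes(c+d)})$ be the grid~\eqref{eq:grid} of size $c\times d$ with every factor $\cR$ replaced by $g$.
Let $\eta^{(b)}=\eta_b\cdots\eta_1\colon\BK\to V^{\otimes2b}$ be the nested cups. For $a,b\geq0$ with $a+b\leq\min(k,l)$,
put $c=k-a-b$, $d=l-a-b$ and
\begin{equation*}
  D^{k,l}_{a,b}=1^{\otimes a}\otimes
  \Big(\big(1^{\otimes d}\otimes\eta^{(b)}\otimes1^{\otimes c}\big)\,g_{c,d}\,\big(1^{\otimes c}\otimes\beta^{(b)}\otimes1^{\otimes d}\big)\Big)
  \otimes1^{\otimes a}\ \in\operatorname{End}(V^{\otimes(k+l)})\,.
\end{equation*}
As a tangle, it has $a$ vertical strands on each side, $b$ caps below, $b$ cups above, and one crossing of $c$ strands with
$d$ strands in the middle. Our main result is the following.

\begin{Thm}\label{thm:main}
For all $m,n$, every parity sequence, all $k,l\geq0$ and all $X\in H_k\otimes H_l$, we have
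\begin{equation}\label{eq:main}
  R_{k,l}(z)\,(\pi_k\otimes\pi_l)X=\sum_{a+b\leq\min(k,l)}c_{a,b}(z)\,(\pi_l\otimes\pi_k)\,D^{k,l}_{a,b}X\,,
\end{equation}
where
\begin{equation}\label{eq:coef}
  c_{a,b}(z)=\frac{[k]!\,[l]!}{[a]!\,[b]!\,[k-a-b]!\,[l-a-b]!}\
  \prod_{t=1}^{a}\frac{\lambda\,q^{1-t}}{zq^{2t-k-l}-1}\ \prod_{s=1}^{b}\frac{\lambda\,q^{s-1}}{1-z\xi^{-1}q^{k+l-2s}}\,.
\end{equation}
\end{Thm}

\begin{Rem}
For $k=l=1$, the tangles $D_{0,0},D_{1,0},D_{0,1}$ are $g,1,\kappa$, and~\eqref{eq:main} is~\eqref{eq:R}.
The coefficients~\eqref{eq:coef} do not depend on the parity sequence, and they depend on $m,n$ only through $\xi$.
\end{Rem}

\begin{Rem}
When $H_k\cap J_k\neq0$, an individual summand of~\eqref{eq:main} need not define an operator on $W_k\otimes W_l$.
The theorem shows that the sum always does.
\end{Rem}

\subsection{A residue recursion}\

Given $F\in\operatorname{End}(V^{\otimes(k+l)})$, regarded as being of type $(k,l)$, we define
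\begin{equation*}
  \sI F=1\otimes F\otimes1\,,\qquad \sE F=\eta_{l+1}\,F\,\beta_{k+1}\,,\qquad \sX F=g_l\cdots g_1\,(1\otimes F)\,.
\end{equation*}
The first two are of type $(k+1,l+1)$, and the third is of type $(k+1,l)$. In each case the class of the result depends only on
$\langle F\rangle$. This follows from $H_{p+p'}\subset H_p\otimes H_{p'}$ and
$J_p\otimes V^{\otimes p'}+V^{\otimes p}\otimes J_{p'}\subset J_{p+p'}$, together with the braid relations for $\sX$.
We write $F\equiv F'$ if $\langle F\rangle=\langle F'\rangle$.

\begin{Lem}\label{lem:ops}
We have
\begin{equation*}
  \sI D^{k-1,l-1}_{a,b}=D^{k,l}_{a+1,b}\,,\qquad \sE D^{k-1,l-1}_{a,b}=D^{k,l}_{a,b+1}\,,\qquad
  \sX D^{k-1,l}_{a,b}\equiv q^{a-b}D^{k,l}_{a,b}\,.
\end{equation*}
\end{Lem}

\begin{proof}
The operations $\sI$ and $\sE$ commute, and $D^{k,l}_{a,b}=\sI^a\sE^bg_{k-a-b,l-a-b}$. This gives the first two formulas.
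For $F$ of type $(k,l)$, we have $\sX\sI F=(\sI\sX F)\,g_1\equiv q\,\sI\sX F$. By~\eqref{eq:slide}, we also have
\begin{equation*}
  \sX\sE F=g_{l+1}\,\eta_{l+2}\,(\sX F)\,\beta_{k+2}=g_{l+2}^{-1}\,\eta_{l+1}\,(\sX F)\,\beta_{k+2}\equiv q^{-1}\,\sE\sX F\,.
\end{equation*}
Since $\sX g_{c,d}=g_{c+1,d}$, the third formula follows.
\end{proof}

In the next statement the parameters are independent variables, and $\bw^j$ denotes $\bw$ with $w_j$ omitted.

\begin{Prop}\label{prop:rec}
For $k,l\geq1$, we have
\begin{equation}\label{eq:rec}
\begin{split}
  G(\bu;\bw)\equiv\sX G(\bu';\bw)
  &+\lambda\sum_{j=1}^l\frac{\prod_{p\neq j}\phi(w_j/w_p)\,\prod_{i\geq2}\phi(u_i/w_j)}{u_1/w_j-1}\ \sI G(\bu';\bw^j)\\
  &+\lambda\sum_{j=1}^l\frac{\prod_{p\neq j}\phi(w_p/w_j)\,\prod_{i\geq2}\phi(\xi w_j/u_i)}{1-u_1/(\xi w_j)}\ \sE G(\bu';\bw^j)\,.
\end{split}
\end{equation}
\end{Prop}

\begin{proof}
Regard $\langle G(\bu;\bw)\rangle$ as a rational function of $u_1$. By~\eqref{eq:grid}, its value at infinity is
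$\langle\sX G(\bu';\bw)\rangle$, and its only poles are simple ones at the points $w_j$ and $\xi w_j$. By~\eqref{eq:sym},
it suffices to compare the principal parts for $j=1$. These come from the two singular terms of the factor $\cR_1(u_1/w_1)$.
If $\xi=1$, the two contributions are simply added, so that case needs no separate treatment.

Consider first the term $\lambda/(u_1/w_1-1)$. At $u_1=w_1$, it is multiplied by
\begin{equation*}
  \cR_l(w_1/w_l)\cdots\cR_2(w_1/w_2)\,\big(1\otimes G(\bu';\bw)\big)\,.
\end{equation*}
By~\eqref{eq:exch}, we can move the factors $\cR$ to the right of the grid. There they act on $H_l$ by
$\prod_{p\geq2}\phi(w_1/w_p)$, and the grid becomes
\begin{equation*}
  1\otimes G(\bu';w_2,\dots,w_l,w_1)=\cR_{l+1}(u_2/w_1)\cdots\cR_{l+k-1}(u_k/w_1)\ \sI G(\bu';\bw^1)\,.
\end{equation*}
The factors $\cR$ in this expression are absorbed by $\pi_k$ and give $\prod_{i\geq2}\phi(u_i/w_1)$.
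This is the term $j=1$ of the first sum.

Consider next the term $\lambda\kappa_1/(1-u_1/(\xi w_1))$. We have
\begin{equation*}
  1\otimes G(\bu';\bw)=\big(1\otimes1\otimes G(\bu';\bw^1)\big)\,\cR_2(u_2/w_1)\cdots\cR_k(u_k/w_1)\,.
\end{equation*}
So at $u_1=\xi w_1$ the scalar $\lambda/(1-u_1/(\xi w_1))$ is multiplied by
\begin{equation*}
  \cR_l(\xi w_1/w_l)\cdots\cR_2(\xi w_1/w_2)\ \eta_1\,G(\bu';\bw^1)\,\beta_1\ \cR_2(u_2/w_1)\cdots\cR_k(u_k/w_1)\,.
\end{equation*}
Applying~\eqref{eq:cross} repeatedly on both sides, we rewrite this as
\begin{equation*}
  \cR_1(w_2/w_1)\cdots\cR_{l-1}(w_l/w_1)\ \eta_l\,G(\bu';\bw^1)\,\beta_k\ \cR_{k-1}(\xi w_1/u_k)\cdots\cR_1(\xi w_1/u_2)\,.
\end{equation*}
The factors on the left are absorbed by $\pi_l$, and those on the right act on $H_k$ by scalars. The middle part is
$\sE G(\bu';\bw^1)$. This gives the term $j=1$ of the second sum.
\end{proof}

\subsection{Proof of the main result}\

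Let $\bu=\bs_k(u)$ and $\bw=\bs_l(w)$, and put
\begin{equation*}
  x=u_1/w_l=zq^{2-k-l}\,,\qquad y=\xi w_1/u_k=\xi z^{-1}q^{2-k-l}\,.
\end{equation*}
We write $G_{k,l}(x,y)$ for $G(\bu;\bw)$ and set $\{x\}_a=\prod_{j=0}^{a-1}(q^{2j}x-1)$. In these terms,
Theorem~\ref{thm:main} asserts that
\begin{equation}\label{eq:goal}
  G_{k,l}(x,y)\equiv\sum_{a,b}\frac{C^{k,l}_{a,b}\ y^b}{\{x\}_a\{y\}_b}\,D^{k,l}_{a,b}\,,\qquad
  C^{k,l}_{a,b}=\frac{\lambda^{a+b}\,q^{3\binom b2-\binom a2}\,[k]!\,[l]!}{[a]!\,[b]!\,[k-a-b]!\,[l-a-b]!}\,.
\end{equation}
We argue by induction on $k$. If $k=0$ or $l=0$, both sides are the identity.

Let $k,l\geq1$. Both sides of~\eqref{eq:rec} are regular at our $\bu,\bw$ for generic $z$. Since $\phi(q^{-2})=0$, only $j=l$
survives in the first sum and only $j=1$ survives in the second. In both cases the product over $p$ equals $[l]$,
by~\eqref{eq:tele}. Evaluating the products over $i$ by~\eqref{eq:tele} as well, we obtain
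\begin{equation*}
\begin{split}
  G_{k,l}(x,y)\equiv\sX G_{k-1,l}(q^2x,y)
  &+\frac{\lambda[l]\,q^{1-k}(q^{2k}x-1)}{(x-1)(q^2x-1)}\ \sI G_{k-1,l-1}(q^4x,y)\\
  &+\frac{\lambda[l]\,q^{k-1}y}{y-1}\ \sE G_{k-1,l-1}(q^2x,q^2y)\,.
\end{split}
\end{equation*}
Substitute the induction hypothesis and apply Lemma~\ref{lem:ops}. With the convention that constants with inadmissible indices
are zero, we have
\begin{equation*}
  \frac{C^{k-1,l}_{a,b}}{C^{k,l}_{a,b}}=\frac{[k-a-b]}{[k]}\,,\qquad
  \frac{C^{k-1,l-1}_{a-1,b}}{C^{k,l}_{a,b}}=\frac{q^{a-1}[a]}{\lambda[k][l]}\,,\qquad
  \frac{C^{k-1,l-1}_{a,b-1}}{C^{k,l}_{a,b}}=\frac{q^{3-3b}[b]}{\lambda[k][l]}\,.
\end{equation*}
So the resulting coefficient of $D^{k,l}_{a,b}$ is $C^{k,l}_{a,b}\,y^b\big/\big([k]\{x\}_{a+1}\{y\}_b\big)$ times
\begin{equation}\label{eq:three}
  q^{a-b}[k-a-b]\,(x-1)+q^{a-k}[a]\,(q^{2k}x-1)+q^{k-b}[b]\,(x-1)\,.
\end{equation}
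We use the identity $[i+j]=q^{\mp j}[i]+q^{\pm i}[j]$. The first and third terms of~\eqref{eq:three} add up to
$q^a[k-a](x-1)$. Adding the second term then gives $[k](q^{2a}x-1)$. Since $\{x\}_{a+1}=\{x\}_a(q^{2a}x-1)$, this
proves~\eqref{eq:goal} and Theorem~\ref{thm:main}.\qed

\section{Denominators and irreducibility}\label{sec:irr}

Throughout this Section, we assume that $m\geq3$ and $(m,n)\neq(4,0)$.

\subsection{Statements}\

The \emph{denominator} of $\bR_{k,l}(z)$ is the monic polynomial $d_{k,l}(z)$ of least degree for which
$d_{k,l}(z)\bR_{k,l}(z)$ is polynomial in $z$. Recall that $h=(n-m+2)/2$ and $\mu=\min(k,l)$, and put $\nu=\max(k,l)$.

\begin{Thm}\label{thm:den}
We have
\begin{equation}\label{eq:den}
  d_{k,l}(z)=\prod_{t=1}^{\mu}\big(z-q^{2t-2-k-l}\big)\prod_{s=1}^{\sigma}\big(z-q^{2s+2h-k-l}\big)\,,
\end{equation}
where $\sigma=\min(\mu,\nu-h-1)$ if $h$ is an integer smaller than $\nu$, and $\sigma=\mu$ otherwise.
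\end{Thm}

We call $k\geq1$ \emph{resonant} if $h\in\{0,1,\dots,k-1\}$, that is, if $m-n\in\{2,0,\dots,4-2k\}$.

\begin{Thm}\label{thm:irr}
Let $k_1,\dots,k_r\geq1$ and $u_1,\dots,u_r\in\BK^\times$. The $U$-module $W_{k_1}(u_1)\otimes\dots\otimes W_{k_r}(u_r)$
is irreducible if and only if the following conditions hold for all $i\neq j$:
\begin{enumerate}
\item $d_{k_i,k_j}(u_i/u_j)\neq0$;
\item $(k_i,u_i)\neq(k_j,u_j)$ whenever $k_i$ is resonant.
\end{enumerate}
\end{Thm}

In particular, each $W_k(u)$ is irreducible. For generic $u/w$, the operator~\eqref{eq:main} is the only intertwiner up to a scalar.

\begin{Rem}
If $m-n=2$, then $V(u)\otimes V(u)$ is reducible, although $d_{1,1}(z)=z-q^{-2}$ does not vanish at $z=1$. If $m=n$, then
$d_{2,1}(z)=z-q^{-3}$. So $W_2(u)\otimes V(w)$ is irreducible at $u/w=q^{\pm1}$, where the formula with $\sigma=\mu$ would predict otherwise.
\end{Rem}

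Fix an even basis vector $\sv=v_{i_0}$ with $i_0\neq i_0'$. The tensor $\sv^{\otimes k}$ lies in $H_k$ and spans the weight space
of weight $k\varepsilon_{i_0}$ in $V^{\otimes k}$. Hence $\omega_k=\pi_k(\sv^{\otimes k})\in W_k$ is nonzero, and
\begin{equation}\label{eq:top}
  \bR_{k,l}(z)(\omega_k\otimes\omega_l)=\omega_l\otimes\omega_k\,.
\end{equation}
We define $\omega'_k$ in the same way, using $\sv'=v_{i_0'}$.

\subsection{The classical limit}\

\begin{Lem}\label{lem:classical}
(a) The map $A_k\to A_{k+1}$ given by $\pi_k(X)\mapsto\pi_{k+1}(\sv\otimes X)$ is injective.

\smallskip\noindent
(b) If $m\geq4$, then the classes $\langle D^{k,l}_{a,b}\rangle$ with $a+b\leq\mu$ are linearly independent.
\end{Lem}

\begin{proof}
We may work over $\BC(q^{1/2})$. The entries of $g,\eta,\beta$ lie in the local ring $\mathcal O$ of $\BC[q^{1/2}]$ at
$q^{1/2}=1$. At this point $g$ becomes $\tau$, and $\beta$ becomes a nondegenerate invariant supersymmetric form $(\cdot,\cdot)$ on
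$\BC^{m|n}$. Let $Q$ be its quadratic form, and let $H^0_k$ be the space of traceless supersymmetric tensors of degree $k$.
Then $H^0_k$ is dual to the degree $k$ part of the algebra of polynomials on $\BC^{m|n}$ modulo $Q$.

Up to a scalar, $Q=xy+Q'(t)$, where $x,y$ are the coordinates along $\sv,\sv'$, and $t$ denotes the other coordinates.
Since $m\geq3$, the polynomial $Q'$ remains nonzero when the odd variables are set to zero, so it is not a zero divisor.
If $xf=Qf_1$, then setting $x=0$ shows that $x$ divides $f_1$, and so $Q$ divides $f$. Thus $x$ is not a zero divisor
modulo $Q$, and by symmetry neither is $y$.

We claim that $\sv^{\otimes k}$ generates $H^0_k$ under $\fosp(m|n)$. Let $f$ be a homogeneous polynomial of degree $k$ that
annihilates the submodule generated by $\sv^{\otimes k}$. The root vectors of weights $\varepsilon_j-\varepsilon_{i_0}$, with
$j\neq i_0,i_0'$, span an abelian subalgebra. Exponentiating it, we get $f(1,-Q'(t),t)=0$. By homogeneity, $x^pf$ is divisible by
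$Q$ for large $p$. Hence so is $f$, which proves the claim.

The tensors in $H_k$ with coordinates in $\mathcal O$ form a direct summand of the lattice of all such tensors. Its reduction
at $q^{1/2}=1$ is an $\fosp(m|n)$-submodule of $H_k^0$ containing $\sv^{\otimes k}$. By the claim, this reduction is all of $H^0_k$.
It therefore suffices to check the duals of (a) and (b), in the sense of Proposition~\ref{prop:fusion}(c), at $q^{1/2}=1$.

The dual of the map in (a) is the map $H_{k+1}\to H_k$ that applies $\beta(\sv\otimes\cdot)$ to the last factor. At $q^{1/2}=1$ it is dual
to multiplication by $y$ modulo $Q$, and hence it is surjective.

For (b), view $\langle D^{k,l}_{a,b}\rangle$ as a functional on $H_k\otimes H_l\otimes H_l\otimes H_k$. Let $x_1,\dots,x_4$ be even
isotropic vectors, and put $p_{ij}=(x_i,x_j)$. The value of the specialized functional at
$x_1^{\otimes k}\otimes x_2^{\otimes l}\otimes x_3^{\otimes l}\otimes x_4^{\otimes k}$ is
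\begin{equation*}
  (p_{13}p_{24})^a\,(p_{12}p_{34})^b\,p_{14}^{\,k-a-b}\,p_{23}^{\,l-a-b}\,.
\end{equation*}
These monomials are distinct. When $m\geq4$, the six numbers $p_{ij}$ can be prescribed arbitrarily, since every symmetric
$4\times4$ matrix is a Gram matrix in $\BC^4$. This proves (b).
\end{proof}

\subsection{Proof of the denominator formula}\

By~\eqref{eq:phikl} and Theorem~\ref{thm:main}, the coefficient $\bar c_{a,b}(z)$ of $D^{k,l}_{a,b}$ in $\bR_{k,l}(z)$ is a nonzero
constant times
\begin{equation}\label{eq:cbar}
  \frac{\prod_{t=a+1}^{\mu}\big(z-q^{k+l-2t}\big)}
  {\prod_{t=1}^{\mu}\big(z-q^{2t-2-k-l}\big)\ \prod_{s=1}^{b}\big(z-q^{2s+2h-k-l}\big)}\,.
\end{equation}
The exponents of $q$ in the numerator are nonnegative, and those in the first product of the denominator are negative.
So that product never cancels. The factor with index $s$ in the second product cancels exactly when $t=k+l-h-s$ is an integer with
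$a<t\leq\mu$. Among the pairs $(a,b)$ with $b\geq s$, the largest value of $a$ is $\mu-s$. Hence this factor cancels for all such pairs
exactly when $h$ is an integer with $\mu-s<k+l-h-s\leq\mu$, that is, with $h<\nu$ and $s\geq\nu-h$.

It follows that the right-hand side of~\eqref{eq:den} is the least common denominator of the $\bar c_{a,b}$, and in particular it is
divisible by $d_{k,l}$. For $m\geq4$, Lemma~\ref{lem:classical}(b) gives equality.

Let $m=3$, so that $2h$ is odd. We compute the coefficient of $\sv'^{\otimes l}\otimes\sv^{\otimes k}$ in
$G(\bu;\bw)(\sv^{\otimes k}\otimes\sv'^{\otimes l})$. At the crossing of the lines $u_1$ and $w_1$, the line $u_1$ enters with $\sv$ and the
line $w_1$ leaves with $\sv'$. Conservation of weight forces $u_1$ to leave with $\sv$ and $w_1$ to enter with $\sv'$. The same argument
then applies successively to all other crossings. By~\eqref{eq:R}, a crossing with argument $\zeta$ contributes
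$q^{-1}+\lambda/(1-\zeta/\xi)=\phi(\xi/\zeta)$. So the coefficient of $\omega'_l\otimes\omega_k$ in
$\bR_{k,l}(z)(\omega_k\otimes\omega'_l)$ is $\phi_{k,l}(\xi/z)/\phi_{k,l}(z)$. As $2h$ is odd, \eqref{eq:phikl} shows that nothing cancels in
this ratio, and that its denominator is~\eqref{eq:den} with $\sigma=\mu$.\qed

\subsection{Proof of the irreducibility criterion}\label{ssec:irr-proof}\

By Proposition~\ref{prop:fusion}(b), if $d_{k,l}(u/w)\,d_{k,l}(w/u)\neq0$, then
\begin{equation}\label{eq:swap}
  \bR_{k,l}(u/w)\colon W_k(u)\otimes W_l(w)\longrightarrow W_l(w)\otimes W_k(u)\quad\text{is an isomorphism.}
\end{equation}

\emph{Necessity.} Suppose that $d_{k,l}(u/w)=0$. The leading Laurent coefficient of $\bR_{k,l}(z)$ at $z=u/w$ is a nonzero
$U$-linear map, and it kills $\omega_k\otimes\omega_l$ by~\eqref{eq:top}. Its kernel and image show that both
$W_k(u)\otimes W_l(w)$ and $W_l(w)\otimes W_k(u)$ are reducible. If (1) fails, choose an offending pair of factors with $|i-j|$
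minimal. By~\eqref{eq:swap} we can make them adjacent, so the whole product is reducible.

If (1) holds and (2) fails, we can make the two equal factors adjacent. It remains to show that $W_k(u)^{\otimes2}$ is reducible
for resonant $k$. Here $m$ is even, so $m\geq4$. All $\bar c_{a,b}$ are regular at $z=1$. In $\bar c_{0,k}$, the factors with $t=k$ and
$s=k-h$ cancel each other, so $\bar c_{0,k}(1)\neq0$. Since $D^{k,k}_{k,0}$ is the identity, Lemma~\ref{lem:classical}(b) shows that
$\bR_{k,k}(1)\neq1$. Thus $\bR_{k,k}(1)-1$ is a nonzero endomorphism that kills $\omega_k\otimes\omega_k$, as required.

\smallskip
\emph{Sufficiency.} We need two lemmas. The first one provides the auxiliary module.

\begin{Lem}\label{lem:aux}
Suppose that $X=W_{k_1}(u_1)\otimes\dots\otimes W_{k_r}(u_r)$ satisfies (1) and (2). Put $k=k_1$, and assume that either $k$ is not resonant,
or all $k_j$ are resonant and at most $k$. Then there is $p\geq k$ such that, with $\zeta_0=u_1q^{p-k}$:

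\smallskip\noindent
(a) $\bR_{p,k}(\zeta/u_1)$ is regular at $\zeta=\zeta_0$, and its value there sends $\omega_p\otimes x$ to $\omega_k\otimes\iota(x)$ for
an injective map $\iota\colon W_k\to W_p$;

\smallskip\noindent
(b) $\bR_{p,k_j}(\zeta/u_j)$ is regular and invertible at $\zeta=\zeta_0$ for all $j\geq2$.
\end{Lem}

\begin{proof}
Take $p=k$ if $k$ is not resonant, and take $p$ large otherwise. In both cases $s+h\neq p$ for $1\leq s\leq k$.

(a) Consider~\eqref{eq:cbar} for the pair $(p,k)$ at $z=q^{p-k}$. The denominator does not vanish, while the numerator vanishes
unless $a=k$. Only $D^{p,k}_{k,0}=1$ survives, and its coefficient is $1$ by~\eqref{eq:top}. Thus $\iota$ is the restriction of the
$(p-k)$-fold iterate of the map in Lemma~\ref{lem:classical}(a), and it is injective.

(b) For $p=k$, this is~\eqref{eq:swap}. So let $k$ be resonant, and put $l=k_j$ and $z=u_1/u_j$. Then $0\leq h<l\leq k$.
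For large $p$ we have $d_{p,l}(zq^{p-k})\neq0$. By~\eqref{eq:swap}, it remains to exclude $d_{p,l}(z^{-1}q^{k-p})=0$. This equality means that
\begin{equation*}
  z^{-1}=q^{2t-2-k-l}\quad\text{or}\quad z^{-1}=q^{2s+2h-k-l}\qquad\text{with}\quad1\leq s,t\leq l\,.
\end{equation*}
Since $d_{k,l}(z^{-1})\neq0$, only the second option with $s\geq k-h$ is possible. If $s>k-h$, then $z=q^{2t-2-k-l}$ for
$t=k+l+1-h-s$, and $1\leq t\leq l$. If $s=k-h$, then $z=q^{l-k}$, and (2) forces $k>l$. Then $z=q^{2s'+2h-k-l}$ for $s'=l-h$, and
$1\leq s'\leq\min(l,k-h-1)$. In both cases $d_{k,l}(z)=0$, contrary to (1).
\end{proof}

For $X=W_{k_1}(u_1)\otimes\dots\otimes W_{k_r}(u_r)$, let $\bR_{p,X}(\zeta)\colon W_p\otimes X\to X\otimes W_p$ be the composition
of the maps $\bR_{p,k_j}(\zeta/u_j)$. We call a subspace $S\subset X$ \emph{stable} if
\begin{equation*}
  \bR_{1,X}(\zeta)(\sv\otimes S)\subset S\otimes V\qquad\text{for generic }\zeta\,.
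\end{equation*}
Every $U$-submodule $S$ is stable. Indeed, by Theorem~\ref{thm:ht} and the coproduct formula for the universal $R$-matrix,
$\tau\bR_{1,X}(\zeta)$ is a scalar multiple of the action of the universal $R$-matrix on $V(\zeta)\otimes X$. The coefficients of this series
act on $X$ through elements of $U$ and operators that are scalar on weight spaces, and all of these preserve $S$.

If $S$ is stable, then for every $p$ we have
\begin{equation}\label{eq:stable}
  \bR_{p,X}(\zeta)(\omega_p\otimes S)\subset S\otimes W_p\qquad\text{at every point $\zeta$ of regularity.}
\end{equation}
Indeed, by~\eqref{eq:grid}, the left-hand side is obtained for generic $\zeta$ by moving the $p$ factors of $\sv^{\otimes p}$ across $X$ one at a time and then
applying $\pi_p$. The inclusion persists under specialization.

\begin{Lem}\label{lem:socle}
Suppose that $X$ satisfies (1) and (2). Suppose also that the nonresonant $k_j$ come first, followed by the resonant ones in weakly decreasing order.
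Then every nonzero stable subspace $S\subset X$ contains $\omega_{k_1}\otimes\dots\otimes\omega_{k_r}$.
\end{Lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Write $X=W_k(u_1)\otimes Y$, and put
$S'=\{y\in Y\,|\,\omega_k\otimes y\in S\}$. By~\eqref{eq:top}, the subspace $S'$ of $Y$ is stable.

Take $p$ and $\zeta_0$ from Lemma~\ref{lem:aux}, and let $0\neq x\in S$. Then
\begin{equation*}
  \bR_{p,X}(\zeta_0)(\omega_p\otimes x)=\omega_k\otimes\bR_{p,Y}(\zeta_0)\big((\iota\otimes1)x\big)\,.
\end{equation*}
This vector is nonzero, because $\iota$ and $\bR_{p,Y}(\zeta_0)$ are injective. It lies in $S\otimes W_p$ by~\eqref{eq:stable}, and hence in
$\omega_k\otimes S'\otimes W_p$. So $S'\neq0$, and the induction hypothesis applies to $S'$.
\end{proof}

Now let $X$ satisfy (1) and (2). By~\eqref{eq:swap} and~\eqref{eq:top}, its factors can be permuted by isomorphisms that respect
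the tensor products of the vectors $\omega_{k_j}$. So Lemma~\ref{lem:socle} shows that every nonzero submodule of $X$ contains
$\omega=\omega_{k_1}\otimes\dots\otimes\omega_{k_r}$.

The module $X^\vee=W_{k_r}(\xi u_r)\otimes\dots\otimes W_{k_1}(\xi u_1)$ also satisfies (1) and (2). By the same argument with $\sv'$ in place of
$\sv$, each of its nonzero submodules contains $\omega'=\omega'_{k_r}\otimes\dots\otimes\omega'_{k_1}$. Proposition~\ref{prop:fusion}(c) gives a
nondegenerate $U$-linear pairing $X^\vee\otimes X\to\BK$, which is nonzero on $\omega'\otimes\omega$. If $S$ were a proper nonzero submodule of $X$,
then $S$ would contain $\omega$ and its annihilator would contain $\omega'$, a contradiction. This completes the proof of
Theorem~\ref{thm:irr}.\qed

\begin{thebibliography}{99}

\bibitem{ak}
T.~Akasaka, M.~Kashiwara,
{\em Finite-dimensional representations of quantum affine algebras},
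Publ.\ Res.\ Inst.\ Math.\ Sci.\ {\bf 33} (1997), 839--867.

\bibitem{bm}
G.~Bosnjak, V.~Mangazeev,
{\em Construction of $R$-matrices for symmetric tensor representations related to $U_q(\widehat{sl_n})$},
arXiv:1607.07968.

\bibitem{cou}
K.~Coulembier,
{\em The orthosymplectic superalgebra in harmonic analysis},
J.\ Lie Theory {\bf 23} (2013), 55--83.

\bibitem{cp}
N.~Cramp\'e, L.~Poulain d'Andecy,
{\em Baxterisation of the fused Hecke algebra and $R$-matrices with $gl(N)$-symmetry},
arXiv:2004.05035.

\bibitem{dm}
K.~Dahiya, E.~Mukhin,
{\em Intertwiners of representations of exceptional type quantum affine superalgebras},
arXiv:2607.24379.

\bibitem{dfo}
S.~Derkachov, G.~Ferrando, E.~Olivucci,
{\em Mirror channel eigenvectors of the $d$-dimensional fishnets},
arXiv:2108.12620.

\bibitem{her}
D.~Hernandez,
{\em Simple tensor products},
Invent.\ Math.\ {\bf 181} (2010), 649--675.

\bibitem{ht}
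K.~Hong, A.~Tsymbaliuk,
{\em Orthosymplectic $R$-matrices},
arXiv:2408.16720.

\bibitem{ht2}
K.~Hong, A.~Tsymbaliuk,
{\em Rank reduction in orthosymplectic types},
arXiv:2610.37460.

\bibitem{ize}
A.~Izergin,
{\em Partition function of the six-vertex model in a finite volume},
Sov.\ Phys.\ Dokl.\ {\bf 32} (1987), 878--879.

\bibitem{jim}
M.~Jimbo,
{\em Quantum $R$ matrix for the generalized Toda system},
Comm.\ Math.\ Phys.\ {\bf 102} (1986), 537--547.

\bibitem{kkko}
S.-J.~Kang, M.~Kashiwara, M.~Kim, S.-j.~Oh,
{\em Simplicity of heads and socles of tensor products},
Compos.\ Math.\ {\bf 151} (2015), 377--396.

\bibitem{kor}
V.~Korepin,
{\em Calculation of norms of Bethe wave functions},
Comm.\ Math.\ Phys.\ {\bf 86} (1982), 391--418.

\bibitem{krs}
P.~Kulish, N.~Reshetikhin, E.~Sklyanin,
{\em Yang--Baxter equation and representation theory: I},
Lett.\ Math.\ Phys.\ {\bf 5} (1981), 393--403.

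\bibitem{klo}
J.-H.~Kwon, S.-M.~Lee, M.~Okado,
{\em Oscillator representations of quantum affine orthosymplectic superalgebras},
arXiv:2304.06215.

\bibitem{mac}
N.~MacKay,
{\em Rational $R$-matrices in irreducible representations},
J.\ Phys.\ A {\bf 24} (1991), 4017--4026.

\bibitem{mdgl}
M.~Mehta, K.~Dancer, M.~Gould, J.~Links,
{\em Generalised Perk--Schultz models: solutions of the Yang--Baxter equation associated with quantised orthosymplectic superalgebras},
arXiv:nlin/0509019.

\bibitem{os}
S.-j.~Oh, T.~Scrimshaw,
{\em Denominators of $R$-matrices, higher Dorey's rules and a generalization of $T$-systems for quantum affine algebras},
arXiv:2510.10874.

\bibitem{zh}
H.~Zhang,
{\em Fundamental representations of quantum affine superalgebras and $R$-matrices},
arXiv:1506.06093.

\end{thebibliography}
\end{document}
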